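\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{letterdefinition}[letterthm]{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\scrH}{\mathscr H}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fix}{Fix}
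\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Systems of imprimitivity]{Systems of imprimitivity of Pythagorean representations of R.~Thompson's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brothier and Wijesena proved that a diffuse Pythagorean representation of a Thompson group contains no representation induced by a finite-dimensional one. We show that it contains no representation induced from a proper subgroup, in any dimension. More generally, we describe all the von Neumann algebras that it normalises, and hence all its systems of imprimitivity. For an irreducible pair of matrices these algebras are classified by a compact matrix group, and generically there are exactly three. We also extend the theorem of Brothier and Wijesena to an exact criterion valid for every subgroup of $F$.
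\end{abstract}

\maketitle

\section*{Introduction}

Two operators $A,B$ on a Hilbert space $\fH$ with $A^*A+B^*B=1$ give rise, by a construction of Brothier and Jones, to a \emph{Pythagorean} unitary representation $(\sigma,\scrH)$ of the Thompson groups $F\subset T\subset V$ \cite{BJ19}. The pair is \emph{diffuse} if $X_n\cdots X_1\xi\to0$ for every $\xi\in\fH$ and every sequence $(X_n)$ in $\{A,B\}$. Brothier and Wijesena proved that $\sigma$ is then \emph{Ind-mixing}: it does not contain $\Ind_H^G\theta$ for a non-trivial subgroup $H$ and a non-zero finite-dimensional $\theta$ \cite{BW25}.

This leaves open whether $\sigma$ can be induced from an infinite-dimensional representation. It also leaves open in which ways $\sigma$ can be induced in Mackey's wider sense, where $G/H$ is replaced by a non-singular $G$-space \cite{Mac66}. This article treats both questions.

\medskip
{\bf Background.}
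\emph{The Cantor space.} A Pythagorean representation extends to a representation of the Cuntz algebra, given by two isometries $S_0,S_1$. It therefore carries a projection-valued measure $\rho$ on the Cantor space $\cC$, and it is diffuse exactly when $\rho$ has no atom. We write $D$ for the von Neumann algebra generated by $\rho$, and $N$ for the one generated by $S_0,S_1$.

\emph{Earlier results.} Garncarek ruled out induction from finite-dimensional representations of point stabilisers for the twisted Koopman representations \cite{Gar12}. After \cite{BW25}, Brothier and Wijesena showed that Ind-mixing characterises diffuseness, and that the atomic part of $\sigma$ is built from representations induced from point stabilisers \cite{BW23,BW26}. They also proved that diffuse representations have the same intertwiners for $F,T,V$ and the Cuntz algebra, and they classified those coming from matrices \cite{BW24}. To our knowledge, all the known obstructions to being induced require $\dim\theta<\infty$.

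\medskip
{\bf Content and main results.}
Throughout, $G$ is one of $F,T,V$. All forms of induction are covered by the following notion.

\begin{letterdefinition}
A von Neumann algebra $M\subset B(\scrH)$ is \emph{$G$-invariant} if $\sigma(g)M\sigma(g)^*=M$ for all $g\in G$. An abelian $G$-invariant von Neumann algebra is a \emph{system of imprimitivity}.
\end{letterdefinition}

Ordinary induction is the case $M\cong\ell^\infty(G/H)$, and we settle it first, for all Pythagorean representations. Put $X_F=X_T=\R/\Z$ and $X_V=\cC$. For $x\in X_G$ let $G_x$ be its stabiliser and $G_x^0$ the group of elements acting trivially near $x$. Let $\sigma_x$ be the representation of $G_x$ on the range of the atom of $\rho$ at $x$. It factors through $G_x/G_x^0$, which is trivial, $\Z$ or $\Z^2$.

\begin{letterthm}\label{thm:induced}
Let $\sigma$ be a Pythagorean representation of $G$, let $H\subset G$ be a proper subgroup, and let $\theta$ be a non-zero representation of $H$ of any dimension.
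\begin{enumerate}
\item We have $\Ind_H^G\theta\subset\sigma$ if and only if there is $x\in X_G$ with $G_x^0\subset H\subset G_x$ and $\Ind_H^{G_x}\theta\subset\sigma_x$. In particular, this never happens if $\sigma$ is diffuse.
\item If $\sigma$ is diffuse and $H$ has infinite index, then $\sigma$ and $\Ind_H^G\theta$ are disjoint.
\end{enumerate}
\end{letterthm}

Our main result concerns arbitrary invariant algebras. It needs only the following hypothesis, which is weaker than diffuseness:
\begin{equation}\label{eq:H}\tag{H}
G=V,\qquad\text{or}\qquad \lim_nA^n\xi=\lim_nB^n\xi=0\ \text{ for all }\xi\in\fH .
\end{equation}

\begin{letterthm}\label{thm:main}
Assume \eqref{eq:H}. A von Neumann algebra $M\subset B(\scrH)$ is $G$-invariant if and only if there are central projections $z_0,z_1,z_2$ of $M$, lying in $N'$ and with sum $1$, such that
\begin{enumerate}
\item[(0)] $Mz_0\subset N'$;
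\item[(1)] $Dz_1\subset Mz_1\subset D'$, and $S_i^*(Mz_1)S_i=Mz_1$ for $i=0,1$;
\item[(2)] $Nz_2\subset Mz_2$.
\end{enumerate}
These projections are unique.
\end{letterthm}

Thus every non-trivial ergodic system of imprimitivity of a diffuse representation is an extension of the Cantor space, and no subrepresentation is a non-trivial tensor product (Corollary \ref{cor:mackey}). Moreover, $F$-invariant algebras are automatically $V$-invariant. For $G=F$ the hypothesis \eqref{eq:H} is necessary (Remark \ref{rem:sharp}).

One may hope that the Cantor space itself is the only non-trivial system of imprimitivity of an irreducible diffuse representation. This is false, and for matrices we can list all the others. Suppose that $\dim\fH<\infty$ and that $(A,B)$ is \emph{irreducible}: $A$ and $B$ have no non-trivial common invariant subspace. Let $\Sigma$ be the closure of the set of scalar multiples of words in $A,B$. Let $E$ be the range of a non-zero element of $\Sigma$ of minimal rank. The unitaries of $E$ that are limits of restrictions to $E$ of elements of $\Sigma$ form a compact group $K$.

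\begin{letterthm}\label{thm:matrices}
Let $(A,B)$ be an irreducible pair of matrices and assume \eqref{eq:H}. There is an inclusion-preserving bijection $\fB\mapsto M_\fB$ from the unital $*$-subalgebras of $B(E)$ normalised by $K$ onto the $G$-invariant von Neumann algebras other than $\C1$ and $B(\scrH)$. The algebra $M_\fB$ is abelian if and only if $\fB$ is. In particular, $\sigma$ has finitely many systems of imprimitivity.
\end{letterthm}

In each dimension, for an open dense set of pairs the only invariant algebras are $\C1$, $D$ and $B(\scrH)$ (Corollary \ref{cor:generic}). When $\dim\fH=\infty$ we do not describe the algebras of type (1) beyond Theorem \ref{thm:main}.

Finally, we return to finite-dimensional $\theta$ and replace $F$ by an arbitrary subgroup.

\begin{letterthm}\label{thm:subgroups}
Let $\sigma$ be diffuse, let $H\subset\Lambda\subset F$ be subgroups, and let $\theta$ be a non-zero finite-dimensional representation of $H$. Then $\Ind_H^\Lambda\theta\subset\sigma|_\Lambda$ if and only if $\theta$ is a multiple of the trivial representation and
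\[\rho(\{p\in\cC:\ \text{the stabiliser of $p$ in $\Lambda$ is $H$}\})\neq0 .\]
\end{letterthm}

The theorem of \cite{BW25} for $F$ is the case $\Lambda=F$, because distinct irrational points have distinct stabilisers in $F$.

Several tools come from earlier work. The recovery of $\rho$ from the group is in \cite{BW25,BW24}; see also \cite{DG15} for Koopman representations of weakly branch groups. The proof of Theorem \ref{thm:matrices} uses the dark subspaces and the martingale argument of Maassen and K\"ummerer \cite{MK06}, see also \cite{BFPP19}. The group $K$ is a version of the minimal group with which Benoist, Pellegrini and Szczepanek classify invariant measures of quantum trajectories \cite{BPS24}, and it plays the role of Zimmer's essential range of a compact cocycle \cite{Zim76}. Invariant subalgebras of the group von Neumann algebra of $F$ are studied in \cite{AD26} by means of characters, a setting different from ours.

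\medskip
{\bf Plan of the article.}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:tools} contains two lemmas on elements of small support. Theorems \ref{thm:induced}, \ref{thm:main}, \ref{thm:matrices} and \ref{thm:subgroups} are proved in Sections \ref{sec:induced}, \ref{sec:algebras}, \ref{sec:matrices} and \ref{sec:subgroups}. Section \ref{sec:examples} gives examples and shows the limits of the statements.

\section{Preliminaries}\label{sec:prelim}

{\bf Convention.} Groups are discrete, Hilbert spaces are complex and representations are unitary. Weak limits and closures of operators refer to the weak operator topology. A prime denotes a commutant.

\subsection{Thompson's groups}
Elements of $\cC=\{0,1\}^{\mathbf N}$ are called \emph{rays}, and $p_n$ is the prefix of length $n$ of the ray $p$. A finite word $w$ defines the \emph{standard dyadic interval} (sdi) $I_w=w\cC$. Two words are \emph{disjoint} if their sdi's are. An element $g\in V$ is given by two partitions $(I_{u_i})$, $(I_{v_i})$ of $\cC$ and the rule $g(u_ip)=v_ip$. The subgroups $F$ and $T$ preserve the lexicographic order and the cyclic order, respectively. The \emph{support} $\supp g$ is the closure of the set of moved points. In $\cC$ it is the union of the $I_{u_i}$ with $u_i\ne v_i$.

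We use the following standard facts, see \cite{CFP96}.
\begin{itemize}
\item The groups $T$ and $V$ are simple. The slopes at the two endpoints identify $F/[F,F]$ with $\Z^2$.
\item If $J_1,J_2$ are compact intervals with dyadic endpoints inside an open interval $J$, then some element of $F$ supported in $J$ maps $J_1$ onto $J_2$, affinely if both are sdi's. The same holds for $T$ and arcs.
\item The group $V$ is transitive on the non-empty proper clopen subsets of $\cC$. Its elements supported in a given non-empty clopen set form a copy of $V$.
\end{itemize}

\subsection{Pythagorean representations}
Put $A_0=A$, $A_1=B$, and $A_w=A_{i_n}\cdots A_{i_1}$ for a word $w=i_1\cdots i_n$. By \cite{BJ19} and \cite[Section 2]{BW25}, the space $\scrH$ contains $\fH$ and carries isometries $S_0,S_1$ with $S_0S_0^*+S_1S_1^*=1$. Writing $S_w=S_{i_1}\cdots S_{i_n}$, which is $\tau_w^*$ in \cite{BW25}, we have $S_w^*\xi=A_w\xi$ for $\xi\in\fH$. The subspaces $S_w\fH$ span a dense subspace, and
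\[\sigma(g)=\sum_iS_{v_i}S_{u_i}^* .\]
The algebra $N$ is the weakly closed span of the $S_vS_u^*$. The range of a projection of $N'$ is again a Pythagorean representation, associated with the restrictions of $S_0^*,S_1^*$.

\subsection{The spectral measure}
The projections $\rho_w=S_wS_w^*$ define a projection-valued Borel measure $\rho$ on $\cC$ with $\rho(I_w)=\rho_w$. It satisfies
\[S_w\rho(Y)S_w^*=\rho(wY)\quad\text{and}\quad\sigma(g)\rho(Y)\sigma(g)^*=\rho(gY).\]
Put $\mu_\xi=\langle\rho(\cdot)\xi,\xi\rangle$. Since $\sigma(g)$ is the identity on the range of $1-\rho(\supp g)$,
\begin{equation}\label{eq:small}
\|\sigma(g)\xi-\xi\|^2\le4\mu_\xi(\supp g),\qquad
|\langle\sigma(g)\xi,\xi\rangle|\ge\|\xi\|^2-2\mu_\xi(\supp g).
\end{equation}
For $\xi\in\fH$ we have $\|\rho(\{p\})\xi\|=\lim_n\|A_{p_n}\xi\|$. Moreover, $\rho(\{p\})S_w\xi$ equals $S_w\rho(\{q\})\xi$ if $p=wq$, and is zero if $p\notin I_w$. Hence $(A,B)$ is diffuse if and only if $\rho$ has no atom. Likewise, $A^n$ and $B^n$ tend strongly to $0$ if and only if $\rho(\{0^\infty,1^\infty\})=0$.

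When working on $X_G=\R/\Z$ we push $\rho$ forward by the binary expansion map and take supports in $X_G$. This can only increase $\mu_\xi(\supp g)$, so \eqref{eq:small} remains true. We write $\scrH_x$ for the range of $\rho(\{x\})$, $x\in X_G$. The group $G_x^0$ acts trivially on it. The only point of $X_G$ fixed by all of $G$ is $0\in X_F$.

\section{Elements of small support}\label{sec:tools}

\subsection{Fragmentation}
The first lemma is a measured form of the classical fragmentation property.

\begin{lemma}\label{lem:frag}
Let $\mu$ be a finite Borel measure on $X_G$ and $\delta>0$. Let $H\subset G$ be a subgroup containing every $g$ with $\mu(\supp g)<\delta$.
\begin{enumerate}
\item If $x\in X_G$ and $\mu(\{y\})<\delta$ for all $y\ne x$, then $G_x^0\subset H$.
\item If $\mu(\{y\})<\delta$ for all $y$, then $H=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G(U)$ for the group of elements supported in an open set $U$.

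(1) Suppose that $G$ is $F$ or $T$. Every $y\ne x$ lies in an open arc $U$ with $G(U)\subset H$. Let $J$ be the complement of $x$ if $G=T$, and a component of the complement of $\{x,0\}$ if $G=F$. Take $a<b<c<d$ in $J$ such that $H$ contains $G((a,c))$ and $G((b,d))$. Any $g\in G((a,d))$ is conjugated into $G((a,c))$ by an element of $G((b,d))$, so $g\in H$. By compactness of supports we get $G(J)\subset H$.

This concludes unless $G=F$ and $x\neq0$. In that case take $g\in F_x^0$. Choose $h\in F$ with the same slopes as $g$ at both endpoints, supported in an arc around $0$ that avoids $x$ and has measure less than $\delta$. Then $h\in H$, and $h^{-1}g$ is a product of two elements of groups $G(J)$.

Suppose that $G=V$. An element of $V_x^0$ is supported in a non-empty clopen set $U\not\ni x$. The swaps $(u\ v)\colon up\leftrightarrow vp$ of disjoint sdi's of $U$ generate a non-trivial normal subgroup of $V(U)\cong V$, so they generate $V(U)$. A swap $(u\ v)$ is the product of the swaps $(uw\ vw)$ with $|w|=n$. By compactness we may therefore assume that $\mu(I_u),\mu(I_v)<\delta$. Choose $t$ disjoint from $u$ and $v$, with $\mu(I_t)$ so small that $(u\ t)$ and $(v\ t)$ lie in $H$. Then $(u\ v)=(u\ t)(v\ t)(u\ t)\in H$.

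(2) The groups $G_x^0$, $x\in X_G$, generate a non-trivial normal subgroup, which is $G$ when $G$ is $T$ or $V$. For $G=F$, note that $F_0^0=[F,F]$ and that $F_{1/2}^0$ surjects onto $F/[F,F]$.
\end{proof}

\subsection{Recovering the Cuntz algebra}\label{sec:admissible}
Assume \eqref{eq:H}. We fix a subgroup $\Gamma\subset G$, a class of \emph{admissible} words, and a set $\cW$ of pairwise disjoint admissible words.
\begin{itemize}
\item If $G\ne V$, then $\Gamma=[F,F]$, a word is admissible if it contains both digits, and $\cW=\{0^n1,1^n0:n\ge1\}$.
\item If $G=V$, then $\Gamma=V$, a word is admissible if it has length at least $2$, and $\cW$ is the set of words of length $2$.
\end{itemize}
In both cases the following properties hold.
\begin{enumerate}[(a)]
\item For admissible $u,v$ there is $g\in\Gamma$ with $g(up)=vp$ for all $p$. Then $\sigma(g)S_u=S_v$.
\item For admissible $u,v,w$ there is $g\in\Gamma$ with $g(I_u\cup I_v)\subset I_w$.
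\item We have $\sum_{w\in\cW}\rho_w=1$, and $uw$ is admissible for all words $u$ and all $w\in\cW$. Hence $S_vS_u^*=\sum_{w\in\cW}S_{vw}S_{uw}^*$ is a strong sum of terms indexed by admissible words.
\end{enumerate}
For $g\in\Gamma$ and a word $w$, let $g_w\in\Gamma$ act as $wp\mapsto wg(p)$ on $I_w$ and trivially elsewhere. These elements form a subgroup $\Gamma_w$, and
\[\sigma(g_w)=S_w\sigma(g)S_w^*+1-\rho_w .\]
The next lemma is essentially in \cite{BW24} for diffuse pairs.

\begin{lemma}\label{lem:generate}
Assume \eqref{eq:H} and let $w$ be a word.
\begin{enumerate}
\item There is a net in $\sigma(\Gamma_w)$ converging weakly to $1-\rho_w$.
\item We have $\sigma(\Gamma)''=N$, and the weakly closed span of $\sigma(\Gamma_w)$ contains $\rho_wN\rho_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that $0$ is in the weak closure of $\sigma(\Gamma)$. Fix finitely many unit vectors and $\varepsilon>0$. There are a clopen set $U$ with $\|\rho(U)\xi\|<\varepsilon$ for all these vectors, and $g\in\Gamma$ with $g(\cC\setminus U)\subset U$. Indeed, take $U=I_{0^n}\cup I_{1^n}$ with $n$ large if $\Gamma=[F,F]$, and a suitable sdi if $\Gamma=V$. Then $|\langle\sigma(g)\xi,\eta\rangle|\le2\varepsilon$ for any two of the vectors.

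(2) By (1), $\sigma(\Gamma)''$ contains every $\rho_u$. By (a) it contains $S_vS_u^*=\sigma(g)\rho_u$ for admissible $u,v$, and by (c) it is $N$. The weakly closed span of $\sigma(\Gamma_w)$ is an algebra containing $\rho_w$. So it contains $S_w\sigma(\Gamma)S_w^*$, and hence $S_wNS_w^*=\rho_wN\rho_w$.
\end{proof}

\section{Containment of induced representations}\label{sec:induced}

In this section measures and supports are taken in $X_G$, and \eqref{eq:H} is not assumed.

\begin{proof}[Proof of Theorem \ref{thm:induced}]
(1) The subspaces $\scrH_y$, $y\in Gx$, span a copy of $\Ind_{G_x}^G\sigma_x$. So the condition is sufficient, by induction in stages.

Conversely, suppose that $\Ind_H^G\theta\subset\sigma$. Then $\theta$ is realised on a closed subspace $\fK\subset\scrH$ with $\sigma(g)\fK\perp\fK$ for all $g\notin H$. Call $x$ \emph{heavy} for a unit vector $\xi$ if $\mu_\xi(\{x\})\ge1/2$.

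\medskip
{\bf Claim 1:} Every unit vector $\xi\in\fK$ has exactly one heavy point.

By \eqref{eq:small}, $H$ contains every $g$ with $\mu_\xi(\supp g)<1/2$. Since $H\ne G$, Lemma \ref{lem:frag}(2) provides a heavy point.

Suppose that there are two, so that $\xi=\xi_x+\xi_y$ with $\xi_x\in\scrH_x$ and $\xi_y\in\scrH_y$ of equal norm. After exchanging $x$ and $y$ we may assume that $y$ is not fixed by $G$. Then there are $g_1,g_2,g_3\in G_x^0$ such that $y,g_1y,g_2y,g_3y$ are distinct. We have $\langle\sigma(g_i)\xi,\xi\rangle=1/2$, so $g_i\in H$. Thus $\fK$ contains
\[\big(1-\sigma(g_1)+\sigma(g_2)-\sigma(g_3)\big)\xi=\big(1-\sigma(g_1)+\sigma(g_2)-\sigma(g_3)\big)\xi_y .\]
The measure of this vector consists of four atoms of equal mass. After normalisation it has no heavy point, a contradiction.

\medskip
{\bf Claim 2:} The heavy point $x$ does not depend on $\xi$, and $G_x^0\subset H\subset G_x$.

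The sets $\{\xi:x\text{ is heavy for }\xi\}$ are closed and partition the unit sphere of $\fK$. They form a locally finite family, because $\mu_\xi$ has at most four atoms of mass at least $1/4$. The sphere is connected, so only one of them is non-empty. For $h\in H$ the heavy point of $\sigma(h)\xi$ is $hx$, whence $H\subset G_x$. The other inclusion is Lemma \ref{lem:frag}(1).

\medskip
{\bf Claim 3:} We have $\fK\subset\scrH_x$.

Take $\xi\in\fK$ and $g\in G_x^0$. The vector $\sigma(g)\xi-\xi\in\fK$ has no mass at $x$, so it is zero by Claim 2. Hence $\mu_\xi$ is $G_x^0$-invariant. Every point other than $x$ that is not fixed by $G$ has a neighbourhood with infinitely many disjoint $G_x^0$-translates. So $\mu_\xi$ is carried by $\{x\}$, or by $\{x,0\}$ when $G=F$ and $x\ne0$. In the latter case choose $g\in[F,F]$ with $gx\ne x$. Then $g\notin H$, and $\mu_\xi(\{0\})=\langle\sigma(g)\xi,\xi\rangle=0$.

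\medskip
By Claim 3, the $G_x$-translates of $\fK$ span a copy of $\Ind_H^{G_x}\theta$ inside $\sigma_x$. This proves (1).

(2) Let $\Theta$ be a non-zero contraction intertwining $\sigma$ with $\Ind_H^G\theta$, and choose $\xi$ with $\Theta\xi\neq0$. For $y\in G/H$ let $f(y)$ be the norm of the $y$-component of $\Theta\xi$. By \eqref{eq:small},
\[|f(gy)-f(y)|\le2\mu_\xi(\supp g)^{1/2}\quad\text{for all }g\in G,\ y\in G/H .\]
Since $f\in\ell^2(G/H)$ is non-zero, it attains its maximum on a finite set $Y$, and there is a positive gap between this maximum and the other values of $f$. So $gY=Y$ whenever $\mu_\xi(\supp g)$ is small enough. As $\mu_\xi$ has no atom, Lemma \ref{lem:frag}(2) shows that $G$ preserves $Y$. Hence $G/H$ is finite.
\end{proof}

\section{Invariant von Neumann algebras}\label{sec:algebras}

We use the notation of Subsection \ref{sec:admissible} and write $\Ad g$ for conjugation by $\sigma(g)$. An operator $b$ is \emph{supported in} $I_w$ if $b=\rho_wb\rho_w$. Recall that a weakly closed $*$-algebra of operators has a unit, which is a projection. Property (c) has the following consequence:
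\begin{equation}\label{eq:diag}
\text{if $\rho_ua\rho_v=0$ for all disjoint admissible $u,v$, then $a\in D'$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be $G$-invariant. We shall only use that it is $\Gamma$-invariant.

\medskip
{\bf Claim 1:} If $a\in M$ and $u,v$ are disjoint, then $\rho_ua\rho_v+\rho_va\rho_u\in M$.

Take $g\in\Gamma_u$ and $h\in\Gamma_v$, and put $\alpha=\sigma(g)-1$, $\beta=\sigma(h)-1$. These operators are supported in $I_u$ and $I_v$, respectively. Hence
\[(\Ad g-\mathrm{id})(\Ad h-\mathrm{id})(a)=\alpha a\beta^*+\beta a\alpha^*\in M .\]
By Lemma \ref{lem:generate}(1) we can let $\alpha\to-\rho_u$ weakly, and then $\beta\to-\rho_v$.

\medskip
{\bf Claim 2:} There is a projection $z\in M\cap N'$ with $Dz\subset M$, such that $zb=b$ for every $b\in M$ supported in an admissible sdi.

Let $e_w\le\rho_w$ be the unit of the algebra of elements of $M$ supported in $I_w$. This algebra is normalised by $\Gamma_w$, so $e_w$ commutes with $\sigma(\Gamma_w)$. Thus the projection $z_w=S_w^*e_wS_w$ commutes with $\sigma(\Gamma)$. By Lemma \ref{lem:generate}(2) it lies in $N'$, and so $e_w=z_w\rho_w$.

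If $u,v$ are admissible and $g$ is as in (a), then $\Ad g(e_u)=e_v$, and therefore $z_u=z_v$. Let $z$ be this common value. Then $z\rho_w\in M$ for all admissible $w$. By (c) we get $z\in M$ and $Dz\subset M$.

\medskip
{\bf Claim 3:} We have $(1-z)M\subset N'$, and $z$ is central in $M$.

The subspace $\cL=(1-z)M$ of $M$ is $\Gamma$-invariant. By Claim 2 it contains no non-zero element supported in an admissible sdi.

Take $a\in\cL$ and disjoint admissible $u,v$. By Claim 1, $\rho_ua\rho_v+\rho_va\rho_u\in\cL$. By (b), a $\Gamma$-conjugate of this element is supported in an admissible sdi. So it vanishes, and $a\in D'$ by \eqref{eq:diag}.

Now let $w$ be admissible and $g\in\Gamma_w$. Since $a$ commutes with $\rho_w$, the element $\Ad g(a)-a\in\cL$ is supported in $I_w$, and so it vanishes. By Lemma \ref{lem:generate}(2), $\cL$ commutes with $\rho_wN\rho_w$. By (b) and $\Gamma$-invariance, $\cL$ commutes with $S_vS_u^*$ for all admissible $u,v$. Hence $\cL\subset N'$.

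Finally, let $a\in(1-z)Mz$. For admissible $w$ the element $a\rho_w=a(z\rho_w)\in\cL$ is supported in $I_w$, so it vanishes. Thus $a=0$, and $z$ is central.

\medskip
Put $z_0=1-z$. Restricting to $z\scrH$, we assume from now on that $D\subset M$. The set
\[\cI=\{b\in M:\ NbN\subset M\}\]
is a weakly closed $*$-algebra and an $N$-bimodule. Its unit $z_2$ is therefore fixed under conjugation by the unitaries of $N$. Hence $z_2\in M\cap N'$ and $Nz_2\subset M$.

\medskip
{\bf Claim 4:} If $u,v$ are disjoint and admissible and $a\in\rho_uM\rho_v$, then $z_2a=a$.

We have $a\in M$ because $D\subset M$. For $g\in\Gamma_u$ we have $\sigma(g)a=\Ad g(a)\in M$. By Lemma \ref{lem:generate}(2), $(\rho_uN\rho_u)a\subset M$.

Take $n_1,n_2\in N$ and $w_1,w_2\in\cW$. By (b) there is $g\in\Gamma$ with $g(I_{w_1}\cup I_{w_2})\subset I_u$. The operators $b_i=\sigma(g)\rho_{w_i}n_ia$ lie in $(\rho_uN\rho_u)a$. Hence
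\[\rho_{w_1}n_1aa^*n_2^*\rho_{w_2}=\Ad g^{-1}(b_1b_2^*)\in M .\]
Summing over $w_1$ and $w_2$ gives $n_1aa^*n_2^*\in M$. So $aa^*\in\cI$, and $z_2a=a$.

\medskip
{\bf Claim 5:} We have $(1-z_2)M\subset D'$, and $z_2$ is central in $M$.

The inclusion follows from Claim 4 and \eqref{eq:diag}. Let $a\in(1-z_2)Mz_2$. Since $Nz_2\subset M$, both $a$ and $aS_1S_0^*$ lie in $(1-z_2)M$, so both commute with $\rho_0$. Therefore
\[aS_1S_0^*=aS_1S_0^*\rho_0=\rho_0aS_1S_0^*=a\rho_0S_1S_0^*=0 .\]
Thus $a\rho_1=0$. Symmetrically $a\rho_0=0$, so $a=0$.

\medskip
Put $z_1=z-z_2$. On $z_1\scrH$ we are in the situation of the next claim.

\medskip
{\bf Claim 6:} Suppose that $D\subset M\subset D'$. If $M$ is $\Gamma$-invariant, then $S_w^*MS_w=M$ for all $w$. Conversely, this condition implies that $M$ is $V$-invariant.

Each $M^w=S_w^*MS_w$ is a von Neumann algebra between $D$ and $D'$, and $M\rho_w=S_wM^wS_w^*$. If $M$ is $\Gamma$-invariant, then $M^u=M^v$ for admissible $u,v$, by (a). For an arbitrary word $u$, property (c) gives
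\[M^u=\bigoplus_{w\in\cW}S_wM^{uw}S_w^* ,\]
and the right-hand side does not depend on $u$. So $M^u=M$. Conversely, if all the $M^w$ equal $M$ and $g(u_ip)=v_ip$, then $\Ad g$ maps $M\rho_{u_i}$ onto $M\rho_{v_i}$.

\medskip
This proves that the projections exist. For the converse, the summands in (0) and (2) are normalised by every unitary of $N$, and the summand in (1) is $V$-invariant by Claim 6.

For uniqueness, take two decompositions $(z_i)$ and $(\tilde z_j)$, and let $e=z_i\tilde z_j$ with $i\ne j$. Comparing the two conditions on $Me$ shows that $eS_1S_0^*$ commutes with $\rho_0$. Hence $eS_1S_0^*=0$, and so $e=0$.
\end{proof}

\begin{corollary}\label{cor:mackey}
Let $\pi$ be a non-zero subrepresentation of a diffuse Pythagorean representation of $G$.
\begin{enumerate}
\item Suppose that $\pi$ is realised on $L^2(Y,\nu;\fK)$ by a unitary cocycle over an ergodic non-singular action of $G$ on a standard measure space that is not a single atom. Then there is an equivariant map $\phi\colon Y\to\cC$, with $\phi_*\nu$ atomless, such that $y$ and $\phi(y)$ have the same stabiliser for almost every $y$. In particular, the action is not essentially free and preserves no probability measure equivalent to $\nu$.
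\item If $\pi\cong\pi_1\otimes\pi_2$ for projective representations $\pi_1,\pi_2$, then one of them acts by scalars.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:generate}(2), $\pi$ is itself a diffuse Pythagorean representation.

(1) Apply Theorem \ref{thm:main} to $M=L^\infty(Y)$. By ergodicity one of the $z_i$ equals $1$. It is not $z_2$ because $M$ is abelian, and it is not $z_0$ because the action is non-trivial. The equivariant inclusion $D\subset M$ gives $\phi$, and $\phi_*\nu$ has the same null sets as $\rho$. An element $g$ fixes almost every point of $\phi^{-1}(\cC\setminus\supp g)$, because $\pi(g)$ is the identity there. It fixes only finitely many rays of $\supp g$. This gives the equality of stabilisers. Finally, stabilisers of rays are non-trivial, and $G$ preserves no atomless probability measure on $\cC$.

(2) Let $\scrH_1$ be the space of $\pi_1$. The algebra $M=B(\scrH_1)\otimes1$ is an invariant factor, so one of the $z_i$ equals $1$. It is not $z_1$, since $D$ would be central in $M$. If $z_0=1$, then $\pi_1$ is scalar. If $z_2=1$, then $M'\subset N'$ and $\pi_2$ is scalar.
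\end{proof}

\section{Finite-dimensional pairs}\label{sec:matrices}

In this section $\dim\fH<\infty$ and $(A,B)$ is irreducible. By Burnside's theorem the $A_w$ span $B(\fH)$. Therefore,
\begin{equation}\label{eq:burnside}
\text{for non-zero linear maps $s$ from $\fH$ and $t$ into $\fH$, some $sA_wt$ is non-zero.}
\end{equation}
Recall that $\Sigma$ is the closure of $\{\lambda A_w\}$, which is a semigroup. Let $k$ be the minimal rank of its non-zero elements. Fix $s_0\in\Sigma$ of rank $k$ and put $E=s_0\fH$.

A linear map is \emph{conformal} if it is a scalar multiple, possibly zero, of an isometry. Following \cite{MK06}, a subspace of $\fH$ is \emph{dark} if every $A_w$ is conformal on it. Then every element of $\Sigma$ is conformal on it and maps it onto a dark subspace.

\subsection{Disintegration over the Cantor space}
Let $\mu$ be a probability measure with the same null sets as $\rho$. Write
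\[\scrH=\int_\cC^\oplus\scrH_p\,d\mu(p),\qquad \scrH_p\ne0,\]
with $D$ as the diagonal algebra \cite[Chapter 14]{KR86}. In this section $\scrH_p$ denotes the fibre. Adding or deleting a prefix preserves null sets, so we may discard null sets together with their saturations. We have
\[(S_w^*\xi)(p)=c_w(p)\xi(wp),\]
where $c_w(p)\colon\scrH_{wp}\to\scrH_p$ is a conformal bijection, $\|c_w(p)\|^2=d\mu(wp)/d\mu(p)$, and $c_{uw}(p)=c_w(p)c_u(wp)$.

The von Neumann algebras between $D$ and $D'$ correspond to the measurable fields $(M_p)$ of von Neumann subalgebras of the $B(\scrH_p)$. The condition $S_w^*MS_w=M$ becomes
\begin{equation}\label{eq:field}
c_w(p)M_{wp}c_w(p)^{-1}=M_p .
\end{equation}
Evaluation at $p$ defines linear maps $L_p\colon\fH\to\scrH_p$ satisfying
\begin{equation}\label{eq:L}
c_w(p)L_{wp}=L_pA_w\quad\text{and}\quad\int_{I_w}L_p^*L_p\,d\mu(p)=A_w^*A_w .
\end{equation}
Put $\Omega=\{p:L_p\ne0\}$. The martingale argument in the next proof is that of \cite{MK06}.

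\begin{lemma}\label{lem:dark}
The subspace $E$ is dark. For almost every $p$ the following hold.
\begin{enumerate}
\item If $p\in\Omega$, then $L_p^*L_p$ is proportional to $s^*s$ for some $s\in\Sigma$ of rank $k$.
\item We have $\dim\scrH_p=k$, and $p=wq$ for some word $w$ and some $q\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. Consider the finite measure $d\nu=\|L_p\|_2^2\,d\mu$, for which $\nu(I_w)=\|A_w\|_2^2$. Put
\[a_n(p)=A_{p_n}/\|A_{p_n}\|_2,\qquad m_n=a_n^*a_n,\qquad m(p)=L_p^*L_p/\|L_p\|_2^2 .\]
By \eqref{eq:L}, $m_n$ is the $\nu$-conditional expectation of $m$ given the first $n$ digits. So $m_n\to m$ almost everywhere and in $L^1(\nu)$. Let $w$ be a word of length $l$. Integrating only over the sets $I_{uw}$ with $|u|=n$ gives
\[\int\|m_{n+l}-m_n\|\,d\nu\ \ge\ \int\big\|a_n^*A_w^*A_wa_n-\|A_wa_n\|_2^2\,m_n\big\|\,d\nu .\]
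The left-hand side tends to $0$. Along a subsequence, the right-hand integrand therefore tends to $0$ almost everywhere, for all $w$ simultaneously. For $\nu$-almost every $p$, a limit point $s\in\Sigma$ of $a_n(p)$ along this subsequence satisfies
\[s^*s=m(p)\quad\text{and}\quad s^*A_w^*A_ws=\|A_ws\|_2^2\,s^*s\ \text{ for all }w .\]
Thus $s\fH$ is dark, of dimension at least $k$. By \eqref{eq:burnside} some $s_0A_w$ is non-zero on $s\fH$. It is conformal there, so it maps $s\fH$ injectively into $E$. Hence $s$ has rank $k$, and $E=s_0A_ws\fH$ is dark. This also proves (1).

The vectors $S_w\xi$, $\xi\in\fH$, are total in $\scrH$. So $\scrH_p$ is spanned by the subspaces $c_w(q)^{-1}L_q\fH$, where $p=wq$. By \eqref{eq:L} they increase with $|w|$, and by (1) each has dimension $0$ or $k$. This gives (2).
\end{proof}

\subsection{The compact group}
Let $\widetilde\cJ$ be the closure of $\{\lambda A_w|_E\}$ in the space of linear maps $E\to\fH$. It is a cone of conformal maps, stable under left composition with $\Sigma$. Let $\cJ$ be the compact set of isometries in $\widetilde\cJ$. Then
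\[K=\{j\in\cJ:\ jE=E\}.\]
For $\gamma\in K$ we have $\lambda A_w\gamma\in\widetilde\cJ$, and hence $\widetilde\cJ\gamma\subset\widetilde\cJ$. So $K$ is a closed subsemigroup of the unitary group of $E$, and therefore a compact group. Each $s_0A_w|_E$ is a multiple of an element of $K$. These maps span $B(E)$, so $K$ acts irreducibly on $E$.

For $j\in\cJ$ with $A_wj\ne0$ put $w\cdot j=A_wj/\|A_wj\|\in\cJ$.

\begin{lemma}\label{lem:frames}
\begin{enumerate}
\item A non-empty closed subset of $\cJ$ that is stable under scalars of modulus one and under all $j\mapsto w\cdot j$ is equal to $\cJ$.
\item For almost every $p\in\Omega$, all the maps $L_pj\colon E\to\scrH_p$, $j\in\cJ$, are conformal, and some $L_pA_w|_E$ is non-zero. If $L_pj$ and $L_pj'$ are non-zero, then they are bijective and $(L_pj')^{-1}L_pj$ is a multiple of an element of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cone over the subset is closed and stable under $\Sigma$. By \eqref{eq:burnside} it contains a non-zero map $s_0A_wj$, which is a multiple of some $\gamma\in K$. So it contains $\widetilde\cJ\gamma=\widetilde\cJ$.

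(2) Take $s$ as in Lemma \ref{lem:dark}(1). The map $sj$ is conformal, hence so is $L_pj$. By \eqref{eq:burnside} some $L_pA_w|_E$ is non-zero. Bijectivity follows from $\dim\scrH_p=k$. Choose $u$ such that $t=s_0A_us\ne0$. Then $t\in\Sigma$ has rank $k$, range $E$, and the same kernel as $L_p$. So $t=\beta L_p$ for a linear bijection $\beta\colon\scrH_p\to E$. Thus $(L_pj')^{-1}L_pj=(tj')^{-1}tj$, and both $tj$ and $tj'$ are multiples of elements of $K$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:matrices}]
{\bf Claim 1:} We have $N=B(\scrH)$.

This is known \cite{BW24}, and we recall the argument. Let $a\in N'$ be self-adjoint. Its compression $b$ to $\fH$ satisfies $b=A^*bA+B^*bB$. So the top eigenspace of $b$ is invariant under $A$ and $B$, and $b$ is a scalar $\lambda$. Then $a-\lambda$ compresses to zero on each space $\bigoplus_{|w|=n}S_w\fH$. These spaces increase to a dense subspace, so $a=\lambda$.

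\medskip
By Theorem \ref{thm:main}, the invariant algebras other than $\C1$ and $B(\scrH)$ are therefore exactly the fields $(M_p)$ satisfying \eqref{eq:field}.

\medskip
{\bf Claim 2:} Every unital $*$-subalgebra $\fB\subset B(E)$ normalised by $K$ defines such a field $M_\fB$.

For $p\in\Omega$ put
\[M_p=(L_pj)\,\fB\,(L_pj)^{-1},\quad\text{where $j\in\cJ$ and $L_pj\ne0$.}\]
By Lemma \ref{lem:frames}(2) this is a unital $*$-algebra that does not depend on $j$. It is measurable in $p$ because countably many $j$ suffice. If $wp\in\Omega$, then \eqref{eq:L} shows that $p\in\Omega$ and that \eqref{eq:field} holds. By Lemma \ref{lem:dark}(2) and the cocycle identity, the field has a unique extension to $\cC$ satisfying \eqref{eq:field}.

Since $\mu(\Omega)>0$, we have $M_{\fB_1}\subset M_{\fB_2}$ if and only if $\fB_1\subset\fB_2$. Also, $M_\fB$ is abelian if and only if $\fB$ is.

\medskip
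{\bf Claim 3:} Every field satisfying \eqref{eq:field} is of the form $M_\fB$.

For $j\in\cJ$ put $d\mu_j=\|L_pj\|^2d\mu$. By \eqref{eq:L} and conformality, this is a probability measure with $\mu_j(I_w)=\|A_wj\|^2$. When $L_pj\ne0$ put
\[\fB(j,p)=(L_pj)^{-1}M_p(L_pj)\subset B(E).\]
Let $\varphi$ be a continuous real function on the compact space of linear subspaces of $B(E)$, and define
\[h(j)=\int\varphi(\fB(j,p))\,\|L_pj\|^2\,d\mu(p).\]
The integrand, taken to be $0$ when $L_pj=0$, is continuous in $j$ and bounded by $\|\varphi\|_\infty\|L_p\|^2$. So $h$ is continuous on $\cJ$.

By \eqref{eq:field} and \eqref{eq:L} we have $\fB(j,wp)=\fB(w\cdot j,p)$ whenever $L_{wp}j\neq0$. The change of variable $p\mapsto wp$ then gives
\begin{equation}\label{eq:harmonic}
\int_{I_w}\varphi(\fB(j,p))\,d\mu_j(p)=\mu_j(I_w)\,h(w\cdot j),
\end{equation}
both sides being zero if $A_wj=0$. Summing over the words of a given length expresses $h(j)$ as a convex combination, with positive weights, of the values $h(w\cdot j)$. So the set where $h$ is maximal satisfies the hypotheses of Lemma \ref{lem:frames}(1), and $h$ is constant.

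Since \eqref{eq:harmonic} holds for all $w$, the function $\varphi(\fB(j,p))$ equals this constant for $\mu_j$-almost every $p$. Letting $\varphi$ run over a countable separating family, we obtain one algebra $\fB$ such that
\[\fB(j,p)=\fB\quad\text{for all $j\in\cJ$ and $\mu_j$-almost every $p$.}\]
For $\gamma\in K$ we have $\mu_{j\gamma}=\mu_j$ and $\fB(j\gamma,p)=\gamma^{-1}\fB(j,p)\gamma$. So $K$ normalises $\fB$. The given field agrees with $M_\fB$ almost everywhere on $\Omega$, and hence almost everywhere on $\cC$.

\medskip
{\bf Claim 4:} The group $K$ normalises only finitely many abelian $\fB$.

Such an algebra is an orthogonal decomposition $E=\bigoplus_iE_i$, and $K$ permutes the summands transitively because it is irreducible. The stabiliser $K_1$ of $E_1$ is open, and $E\cong\Ind_{K_1}^KE_1$. So $E_1$ is irreducible under $K_1$. By Frobenius reciprocity it has multiplicity one in $E$, so it is an isotypic component for $K_1$. The compact Lie group $K$ has finitely many open subgroups, and the claim follows.
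\end{proof}

\section{Restriction to subgroups of $F$}\label{sec:subgroups}

\begin{proof}[Proof of Theorem \ref{thm:subgroups}]
As $\rho$ has no atom, we may identify $\cC$ with $[0,1]$ and neglect the rational points. An element $g\in F$ that fixes an irrational point is the identity near it. Hence $\sigma(g)$ is the identity on the range of $\rho(\Fix g)$.

The points moved by $g$ form finitely many open intervals. So they are the disjoint union of the translates $g^nW_g$, $n\in\Z$, of a Borel set $W_g$. Thus $\sigma(g)$ is a bilateral shift on the range of $1-\rho(\Fix g)$. In particular,
\begin{equation}\label{eq:powers}
\sigma(g^n)\to\rho(\Fix g)\text{ weakly, and $\rho(\Fix g)$ fixes every eigenvector of $\sigma(g)$.}
\end{equation}
This sharpens the use of the mean ergodic theorem in \cite{BW25}. Let $Y$ be the Borel set of irrational points whose stabiliser in $\Lambda$ is $H$.

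\medskip
{\bf Claim 1:} The conditions are necessary.

Realise $\theta$ on $\fK\subset\scrH$, with $\sigma(g)\fK\perp\fK$ for $g\in\Lambda\setminus H$. For $h\in H$ the operator $\sigma(h)$ is diagonalisable on $\fK$. By \eqref{eq:powers}, $\fK$ lies in the range of $\rho(\Fix h)$. So $H$ acts trivially on $\fK$.

Let $g\in\Lambda\setminus H$. No power $g^n$, $n\ge1$, lies in $H$. Otherwise $\fK$ would lie in the range of $\rho(\Fix g^n)=\rho(\Fix g)$, and $\sigma(g)$ would fix $\fK$. Hence $\langle\sigma(g^n)\xi,\xi\rangle=0$ for all $n\geq1$ and $\xi\in\fK$. By \eqref{eq:powers}, $\rho(\Fix g)\fK=0$. Since $\Lambda$ is countable, $\fK$ lies in the range of $\rho(Y)$.

\medskip
{\bf Claim 2:} If $Y\ne\emptyset$ and $\Lambda_0$ is the normaliser of $H$ in $\Lambda$, then $\Lambda_0/H$ is trivial or infinite cyclic.

The group $\Lambda_0$ preserves $Y$, and each element of $\Lambda_0\setminus H$ moves every point of $Y$. Suppose that $\Lambda_0\ne H$ and take $y\in Y$. The orbit $\Lambda_0y$ has no least element, so it accumulates from the right at $c=\inf\Lambda_0y$. The point $c$ is fixed by $\Lambda_0$.

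The right slope at $c$ is a homomorphism $\Lambda_0\to2^\Z$. An element of its kernel is the identity on some interval $(c,c+\varepsilon)$. It then fixes a point of $Y$, so it lies in $H$. Conversely, elements of $H$ fix points accumulating at $c$ from the right, so they lie in the kernel. Hence $\Lambda_0/H$ embeds in $\Z$.

\medskip
{\bf Claim 3:} The conditions are sufficient.

Suppose that $\rho(Y)\ne0$. If $\Lambda_0=H$ put $Z=Y$. Otherwise let $g$ generate $\Lambda_0$ modulo $H$ and put $Z=Y\cap W_g$, so that $Y$ is the disjoint union of the $g^nZ$. In both cases $\rho(Z)\ne0$. Elements of $\Lambda\setminus\Lambda_0$ move $Y$ off itself, so the sets $fZ$, $f\in\Lambda/H$, are pairwise disjoint. The range of $\rho(Z)$ is infinite-dimensional and is fixed pointwise by $H$. Its $\Lambda$-translates span an infinite multiple of $\ell^2(\Lambda/H)$.
\end{proof}

\section{Examples}\label{sec:examples}

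{\bf Generic pairs.} If $k=1$, then $\fB=\C$ is the only choice in Theorem \ref{thm:matrices}, and $M_\fB=D$.

\begin{corollary}\label{cor:generic}
For each $d\ge1$ there is an open dense set of Pythagorean pairs on $\C^d$ whose only $G$-invariant von Neumann algebras are $\C1$, $D$ and $B(\scrH)$. For $d=1$ this holds for every diffuse pair.
\end{corollary}

\begin{proof}
Consider the pairs such that $\|A\|,\|B\|<1$ and the eigenvalues of $A$ are simple, non-zero and of distinct moduli. They are diffuse, and they form an open set. This set is dense: write $B=U(1-A^*A)^{1/2}$ with $U$ unitary, and perturb $A$. If $\lambda$ is the eigenvalue of largest modulus, then $(A/\lambda)^n$ converges to an operator of rank one, so $k=1$.

The Pythagorean pairs form a connected real analytic manifold. By Burnside's theorem, the reducible ones are the zeros of a real analytic function on it. This function is non-zero at the clock and shift matrices divided by $\sqrt2$. So irreducibility is also an open dense condition, and Theorem \ref{thm:matrices} applies. For $d=1$ every pair is irreducible and has $k=1$.
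\end{proof}

{\bf Other systems of imprimitivity.} Let $U_0,U_1$ be unitary matrices generating an irreducible group. Take $A=aU_0$ and $B=bU_1$ with $ab\ne0$ and $|a|^2+|b|^2=1$. This pair is diffuse and irreducible. Here $E=\fH$, and $K$ is the closed group generated by $U_0$, $U_1$ and the unitary scalars.

For two distinct Pauli matrices, the subalgebras of $M_2(\C)$ normalised by $K$ are $\C$, $M_2(\C)$, and the three algebras generated by one Pauli matrix. So $\sigma$ has exactly seven invariant von Neumann algebras. Its non-trivial systems of imprimitivity are the Cantor space and three double covers of it.

\begin{remark}\label{rem:sharp}
The statements cannot be strengthened in the following ways.
\begin{enumerate}
\item For $G=F$, Theorem \ref{thm:main} fails whenever \eqref{eq:H} does. Suppose for instance that $e=\rho(\{0^\infty\})\ne0$. Then $M=\C e+\C(1-e)$ is $F$-invariant. It is finite-dimensional, which would force $z_1=z_2=0$. But $e\notin N'$, since $S_1eS_1^*\ne0=e\rho_1$.
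\item In Theorem \ref{thm:induced}(2) the index must be infinite, since $\sigma\subset\Ind_H^G(\sigma|_H)$ when it is finite.
\item Containment cannot be replaced by weak containment. The Cuntz algebra is simple \cite{Cun77}, so all non-zero Pythagorean representations are weakly equivalent, and the atomic ones contain induced representations.
\item Theorem \ref{thm:subgroups} does not extend to subgroups of $T$. The group of dyadic rotations acts freely on $\cC$, yet it fixes the constant functions in the Koopman representation $A=B=1/\sqrt2$.
\end{enumerate}
\end{remark}

\begin{thebibliography}{BFPP19}

\bibitem[AD26]{AD26} T.~Amrutam and A.~Dudko. Relative invariant subalgebra rigidity for Thompson's group $F$. Preprint, arXiv:2606.01268, 2026.

\bibitem[BFPP19]{BFPP19} T.~Benoist, M.~Fraas, Y.~Pautrat and C.~Pellegrini. Invariant measure for quantum trajectories. \emph{Probab. Theory Related Fields}, 174:307--334, 2019.

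\bibitem[BPS24]{BPS24} T.~Benoist, C.~Pellegrini and A.~Szczepanek. Dark subspaces and invariant measures of quantum trajectories. arXiv:2409.18655, 2024.

\bibitem[BJ19]{BJ19} A.~Brothier and V.~F.~R.~Jones. Pythagorean representations of Thompson's groups. \emph{J. Funct. Anal.}, 277:2442--2469, 2019.

\bibitem[BW23]{BW23} A.~Brothier and D.~Wijesena. Decomposition of Pythagorean representations of R.~Thompson's groups. arXiv:2302.04458, 2023.

\bibitem[BW24]{BW24} A.~Brothier and D.~Wijesena. Irreducible Pythagorean representations of R.~Thompson's groups and of the Cuntz algebra. \emph{Adv. Math.}, 454:109871, 2024.

\bibitem[BW25]{BW25} A.~Brothier and D.~Wijesena. Jones' representations of R.~Thompson's groups not induced by finite-dimensional ones. \emph{Ann. Inst. Fourier}, 75(6):2677--2716, 2025. arXiv:2211.08555.

\bibitem[BW26]{BW26} A.~Brothier and D.~Wijesena. Atomic representations of R.~Thompson's groups and Cuntz's algebra. \emph{Doc. Math.}, 31:355--383, 2026.

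\bibitem[CFP96]{CFP96} J.~W.~Cannon, W.~J.~Floyd and W.~R.~Parry. Introductory notes on Richard Thompson's groups. \emph{Enseign. Math.}, 42:215--256, 1996.

\bibitem[Cun77]{Cun77} J.~Cuntz. Simple C*-algebras generated by isometries. \emph{Comm. Math. Phys.}, 57:173--185, 1977.

\bibitem[DG15]{DG15} A.~Dudko and R.~Grigorchuk. On irreducibility and disjointness of Koopman and quasi-regular representations of weakly branch groups. arXiv:1508.05452, 2015.

\bibitem[Gar12]{Gar12} {\L}.~Garncarek. Analogs of principal series representations for Thompson's groups $F$ and $T$. \emph{Indiana Univ. Math. J.}, 61:619--626, 2012.

\bibitem[KR86]{KR86} R.~V.~Kadison and J.~R.~Ringrose. \emph{Fundamentals of the theory of operator algebras, Volume II}. Academic Press, 1986.

\bibitem[MK06]{MK06} H.~Maassen and B.~K\"ummerer. Purification of quantum trajectories. In \emph{Dynamics and stochastics}, IMS Lecture Notes Monogr. Ser. 48, pages 252--261, 2006.

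\bibitem[Mac66]{Mac66} G.~W.~Mackey. Ergodic theory and virtual groups. \emph{Math. Ann.}, 166:187--207, 1966.

\bibitem[Zim76]{Zim76} R.~J.~Zimmer. Extensions of ergodic group actions. \emph{Illinois J. Math.}, 20:373--409, 1976.

\end{thebibliography}

\end{document}
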